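\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\mathbf e}

\begin{document}

\title[Congruence Families for Every Number of Colors]
{Congruence Families for Generalized Frobenius Partitions with Any Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c\phi_k(n)$ count the $k$-colored generalized Frobenius partitions of $n$. Analogues of Ramanujan's congruences modulo all powers of a prime $\ell\ge5$ have been known for a few small $k$. We show that they exist for every $k$ not divisible by $12$, once $n$ is restricted to explicit residue classes modulo $k^2$. The primes in our theorem depend only on $\gcd(k,12)$. For the remaining $k$ we obtain either such a family or a family of congruences between two values of $c\phi_k$. Besides $5$, $7$ and $11$, the primes $13$, $17$ and $19$ occur. The proof uses no modular equations, and the theorems of Watson, Atkin and Paule--Radu are its first two cases.
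\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ be the partition function. Ramanujan's conjecture, in the corrected form proved by G.N. Watson \cite{Watson} and A.O.L. Atkin \cite{Atkin}, states that if $a\ge1$ and $24n\equiv1\pmod{\ell^a}$, then
\begin{equation}\label{RWA}
p(n)\equiv0 \quad\begin{cases}\pmod{\ell^a}, &\ell=5,11,\\ \pmod{7^{\lfloor a/2\rfloor+1}}, &\ell=7.\end{cases}
\end{equation}
We call a statement of this kind a \emph{congruence family}. Its essential feature is that the power of $\ell$ is unbounded, while the part of the progression prime to $\ell$ stays fixed.

G.E. Andrews \cite{Andrews} placed $p(n)$ at the head of an infinite sequence of partition functions. Take $k$ differently colored copies of the non-negative integers. A $k$-colored generalized Frobenius partition of $n$ is an ordered pair of sets of colored integers, both of the same size $r$, whose elements add up to $n-r$. Their number is written $c\phi_k(n)$, so that $c\phi_1(n)=p(n)$, and $c\phi_k(n)=0$ for $n<0$. The generating function $\mathrm C\Phi_k(q)=\sum c\phi_k(n)q^n$ is the coefficient of $\zeta^0$ in
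\begin{equation}\label{CT}
\prod_{n=1}^\infty(1+\zeta q^n)^k(1+\zeta^{-1}q^{n-1})^k .
\end{equation}

It is natural to ask what becomes of \eqref{RWA} when $k>1$. J.A. Sellers conjectured in 1994 that
\begin{equation}\label{AS}
c\phi_2(n)\equiv0\pmod{5^a}\quad\text{whenever}\quad 12n\equiv1\pmod{5^a},
\end{equation}
and this was proved eighteen years later by P. Paule and C.-S. Radu \cite{PR}. R. Chen and X.-J. Zhu \cite{CZ} found a family for $(k,\ell)=(3,5)$, and Wang and Wang proved one for $(k,\ell)=(4,7)$ (see \cite[Section 1]{Chen}). For $k=5,7,11$, families follow from \eqref{RWA} and L.W. Kolitsch's identity
\begin{equation}\label{Kol}
c\phi_k(n)=p(n/k)+k\,p\Big(kn-\frac{k^2-1}{24}\Big).
\end{equation}
H.H. Chan, L. Wang and Y. Yang \cite{CWY} gave a uniform proof of \eqref{Kol} and showed that it fails for every prime $k\ge13$. To our knowledge, families with $\ell\ge5$ have been found for only finitely many $k$.

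The results known for general $k$ are of a different nature. F.G. Garvan and Sellers \cite{GS} gave congruences modulo $\ell$ itself for infinitely many $k$. After work of S. Ahlgren and C. Castillo \cite{AC}, Chen \cite{Chen} classified the canonical congruences modulo $\ell\nmid 6k$ shared by all the coefficients of \eqref{CT}; only $\ell=5,7,11$ occur. The theorem of S. Treneer \cite{Treneer} gives congruences modulo $\ell^a$, but the progression involves an auxiliary prime which depends on $a$.

In this article we find congruence families for all $k$ at once. Set
\[
\kappa=\gcd(k,2),\qquad M=\frac k\kappa,\qquad D_k(n)=\frac{k-24n}{3k}.
\]
We call a rational number $D$ \emph{inert} at an odd prime $p$ if it is a $p$-adic unit and a non-residue modulo $p$. We call it inert at $2$ if $D\equiv5\pmod 8$ in $\Z_2$. Let $v=v_\ell$ be the $\ell$-adic valuation, let
\[
\mathcal N_k=\{k^2-12j(k-j)-24ki:\ 0\le j\le k,\ i\ge0\},
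\]
and let $b$ be the largest value of $v$ on the positive members of $\mathcal N_k$. Thus $0\le b\le 2\log_\ell k$.

\begin{theorem}\label{main}
Let $k\ge1$, let $\ell$ be a prime listed under $\gcd(k,12)$ in the following table, let $a\ge b$, and let $e$ be given by the row containing $\ell$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
\gcd(k,12)&1&2&3&4&6&12\\ \hline
e=a-b&5,\,11&5&11&&&5\\
e=\lfloor (a-b)/2\rfloor&7&&5,\,7,\,19&5,\,7&7,\,11&7,\,11,\,13,\,17
\end{array}
\]
Suppose that $v(D_k(n))\ge a$ and that $D_k(n)$ is inert at every prime $p\ne\ell$ dividing $M$.
\begin{enumerate}
\item[(a)] If $12\nmid k$, or if $0\notin\mathcal N_k$, then
\[
k^2\,c\phi_k(n)\equiv0\pmod{\ell^e}.
\]
\item[(b)] For every $k$,
\[
k^2\,c\phi_k\Big(\ell^2n-\frac{k(\ell^2-1)}{24}\Big)\equiv k^2\,c\phi_k(n)\pmod{\ell^e}.
\]
\end{enumerate}
\end{theorem}

If $D$ is inert at a prime $p\mid M$, then $k(1-3D)/24$ is $p$-integral. Hence the inertness conditions describe a non-empty union of residue classes modulo $k^2$, independent of $a$. When $\ell\nmid k$, the factor $k^2$ can be omitted and the condition on $v$ reads $24n\equiv k\pmod{\ell^a}$. When $M$ is a power of $\ell$ there is no inertness condition. In particular, $k=2$ gives \eqref{AS}.

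The following are some explicit cases, with the slightly better exponents which the proof provides.

\begin{corollary}\label{cor}
Let $a\ge1$.
\begin{enumerate}
\item[(a)] If $n\equiv5\pmod 9$ and $8n\equiv1\pmod{\ell^a}$, then $c\phi_3(n)$ is divisible by $7^{\lfloor a/2\rfloor+1}$, $11^a$ or $19^{\lceil a/2\rceil}$, according as $\ell=7$, $11$ or $19$.
\item[(b)] If $n\equiv29\pmod{36}$ and $2n\equiv1\pmod{\ell^a}$, then $c\phi_{12}(n)$ is divisible by $5^a$ when $\ell=5$, and by $\ell^{\lceil a/2\rceil}$ when $\ell=7,11,13,17$.
\item[(c)] If $n\equiv2,3,5,7,9,10\pmod{13}$ and $24n\equiv1\pmod{11^a}$, then $c\phi_{13}(13n)$ is divisible by $11^a$.
\end{enumerate}
\end{corollary}

For $a=1$, part (a) consists of the congruences of K. Ono \cite{Ono} and J. Lovejoy \cite{Lovejoy} for $c\phi_3(63n+50)$, $c\phi_3(99n+95)$ and $c\phi_3(171n+50)$. Each of these is therefore the first member of a family. The inertness conditions cannot simply be dropped, since $c\phi_3(1)=9$ is prime to $7$.

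In Section 2, we lower the index of the Jacobi form attached to \eqref{CT}. In Section 3, we deduce a substitute for \eqref{Kol} which holds for every $k$: on the inert classes, $M^2c\phi_k(n)$ is exactly a coefficient of a form on the full modular group, of one of six types. In Section 4, we prove a general criterion which produces a congruence family from the vanishing of spaces of cusp forms of weight at most $\ell+2$. In Section 5, we verify the criterion for the six types.

\section{Jacobi forms and $\mathrm C\Phi_k(q)$}

Write $\e(x)=e^{2\pi ix}$, $q=\e(\tau)$, $\zeta=\e(z)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $\eta$ be the Dedekind eta function. The characters of $\SL_2(\Z)$ are the multipliers $\chi_s$ of $\eta^{24s}$, for $s\in\frac1{12}\Z/\Z$, and $\chi_s(T)=\e(s)$. If $Q$ is the denominator of $s$, then $\chi_s$ factors through $\SL_2(\Z/Q\Z)$. Note that $p^2\equiv1\pmod Q$ for each prime $p\nmid Q$.

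For $m\ge1$, let $J_m(s)$ be the group of holomorphic functions $\varphi(\tau,z)$ such that
\begin{align}
\varphi\Big(\gamma\tau,\frac z{c\tau+d}\Big)&=\chi_s(\gamma)\,\e\Big(\frac{mcz^2}{2(c\tau+d)}\Big)\varphi(\tau,z),\label{mod}\\
\varphi(\tau,z)&=(-1)^{m(\lambda+\mu)}q^{m\lambda^2/2}\zeta^{m\lambda}\varphi(\tau,z+\lambda\tau+\mu)\label{ell}
\end{align}
for $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ and $\lambda,\mu\in\Z$, and such that
\[
\varphi=\sum_{n\in s+\Z}\ \sum_{r\in m/2+\Z}c_\varphi(n,r)q^n\zeta^r,\qquad c_\varphi(n,r)\in\Z,
\]
with the \emph{discriminants} $2mn-r^2$ of the non-zero terms bounded below. These are weakly holomorphic Jacobi forms of weight $0$ and index $m/2$. We set $c_\varphi(n,r)=0$ when $n\notin s+\Z$. By \eqref{ell},
\begin{equation}\label{shift}
c_\varphi(n+\lambda r+m\lambda^2/2,\ r+m\lambda)=(-1)^{m\lambda}c_\varphi(n,r).
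\end{equation}

Let $\vartheta=\sum_{\lambda\in\Z}(-1)^\lambda q^{(\lambda+1/2)^2/2}\zeta^{\lambda+1/2}$. By the triple product identity and the transformation formulas of $\vartheta$ (compare \cite{JRW}),
\[
\varphi_k:=\Big(\frac\vartheta\eta\Big)^k=q^{k/12}\zeta^{k/2}\prod_{n=1}^\infty(1-\zeta q^n)^k(1-\zeta^{-1}q^{n-1})^k\in J_k\Big(\frac k{12}\Big).
\]
Comparing with \eqref{CT}, we find that
\begin{equation}\label{cphi}
c\phi_k(n)=c_{\varphi_k}(n+k/12,\ k/2).
\end{equation}
By \eqref{shift}, each discriminant $\Delta$ of $\varphi_k$ comes from a term $q^{k/12+i}\zeta^{k/2-j}$ with $i\ge0$ and $0\le j\le k$. Hence
\begin{equation}\label{disc}
-12\Delta\in\mathcal N_k .
\end{equation}

The operators below are versions of the adjoints of the index-raising operators of Eichler and Zagier \cite{EZ}. For the trivial character, such adjoints were computed by Kohnen and Skoruppa \cite{KS}, and index raising with a character appears in \cite{GN}. We include the proof in the form that we need.

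\begin{lemma}\label{lower}
Let $\varphi\in J_m(s)$ have coefficients $c(n,r)$, and let $p\nmid Q$ be a prime.
\begin{enumerate}
\item[(a)] If $m=p^2m'$ with $m'\equiv m\pmod 2$, there is a form $B_p\varphi\in J_{m'}(s)$ with coefficients
\[
\sum_{\lambda\bmod p}(-1)^{m\lambda}\,c\big(n-\lambda r+m'\lambda^2/2,\ p(r-m'\lambda)\big).
\]
\item[(b)] If $m=pm'$ with $m'\equiv m\pmod 2$, there is a form $A_p\varphi\in J_{m'}(ps)$ with coefficients
\[
p^2c(pn,pr)+\varepsilon\sum_{\lambda\bmod p}(-1)^{m\lambda}\,c\Big(\frac{n-\lambda r+m'\lambda^2/2}{p},\ r-m'\lambda\Big),
\]
where $\varepsilon=\pm1$ depends only on $p$ and $s$.
\end{enumerate}
If $\Delta$ is a discriminant of $A_p\varphi$ or $B_p\varphi$, then $\Delta$ or $p^2\Delta$ is a discriminant of $\varphi$.
\end{lemma}

\begin{proof}
(a) The right side of \eqref{ell}, with $m'$ in place of $m$, defines an action of $\Z^2$ on functions. It is the usual Heisenberg action twisted by $(-1)^{m'(\lambda+\mu+\lambda\mu)}$. Since $\lambda+\mu+\lambda\mu$ is $\SL_2(\Z)$-invariant modulo $2$, this action is normalized by the modular group. The function $\varphi(\tau,z/p)$ satisfies \eqref{mod} for $m'$ and is fixed by $p\Z^2$. Let $B_p\varphi$ be $1/p$ times the sum of its translates over $\Z^2/p\Z^2$. The sum over $\mu$ selects the exponents of $\zeta$ lying in $m'/2+\Z$ and cancels the factor $1/p$. The sum over $\lambda$ then gives the stated coefficients.

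(b) Let $\delta=\mathrm{diag}(1,p)$. For an integral matrix $Y=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)$ of determinant $p$, the matrix $Y\delta^{-1}$ defines an element of $\SL_2(\Z/Q\Z)$. Set
\[
V_p\varphi=\sum_{Y}\chi_s(Y\delta^{-1})^{-1}\,\e\Big(\frac{-mpcz^2}{2(c\tau+d)}\Big)\varphi\Big(Y\tau,\frac{pz}{c\tau+d}\Big),
\]
where $Y$ runs over these matrices modulo left multiplication by $\SL_2(\Z)$. The terms are well defined by \eqref{mod}. Replacing $Y$ by $Y\gamma$, we see that $V_p\varphi$ satisfies \eqref{mod} for $mp$, with the character $\chi_s(\delta\gamma\delta^{-1})=\chi_{ps}(\gamma)$. The representatives $\left(\begin{smallmatrix}1&Qj\\0&p\end{smallmatrix}\right)$, $0\le j<p$, and $\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$ show that its coefficients are
\[
p\,c(pn,r)+\varepsilon\,c(n/p,r/p),\qquad \varepsilon=\chi_s(\mathrm{diag}(p,p^{-1}))=\pm1 .
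\]
They satisfy \eqref{shift} for $mp$, so $V_p\varphi\in J_{mp}(ps)$. We put $A_p\varphi=B_pV_p\varphi$. By \eqref{shift}, the $p$ terms arising from $p\,c(pn,r)$ are all equal to $p\,c(pn,pr)$, and (b) follows.

The last assertion is read off from the two formulas.
\end{proof}

\section{$k$-colored generalized Frobenius partitions and forms of level one}

Fix $k$, and define $s_0$ by
\begin{equation}\label{s0}
\begin{array}{c|cccccc}
\gcd(k,12)&1&2&3&4&6&12\\ \hline
s_0&1/12&1/6&3/4&2/3&1/2&0
\end{array}
\end{equation}
Then $s_0$ is $p$-integral for $p\mid M$, and $s_0-\kappa/12$ is $p$-integral for $p\nmid M$. These two properties determine $s_0$ modulo $1$, and they show that $Ms_0\equiv k/12\pmod 1$. Let
\[
\nu(D)=\frac{\kappa(1-D)}8,\qquad \mathcal D=\{D\in\mathbf Q:\ \nu(D)\in s_0+\Z\}.
\]
If $D\in\mathcal D$, then $3\kappa D\in\Z$, and so $\ell^2D\in\mathcal D$ for every prime $\ell\ge5$. For $K\mid M$, $\varphi\in J_{K\kappa}(Ks_0)$ and $D\in\mathcal D$, set
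\[
\alpha_\varphi(D)=c_\varphi\big(K\nu(D),\ K\kappa/2\big).
\]

We have $\nu(D_k(n))=(n+k/12)/M$. Under the hypotheses of Theorem \ref{main} this number is $p$-integral for every $p\mid M$, and the same is true if $D_k(n)$ is inert at every $p\mid M$. In both situations \eqref{cphi} gives
\begin{equation}\label{alpha}
D_k(n)\in\mathcal D\qquad\text{and}\qquad c\phi_k(n)=\alpha_{\varphi_k}(D_k(n)).
\end{equation}

If $p\mid K$, then $A_p$ maps $J_{K\kappa}(Ks_0)$ to the corresponding group for $K/p$. If $p^2\mid K$, then $B_p$ maps it to the group for $K/p^2$. The parity conditions in Lemma \ref{lower} hold because $M$ is odd when $\kappa=1$.

\begin{lemma}\label{rec}
Let $p\mid K\mid M$, $\varphi\in J_{K\kappa}(Ks_0)$ and $D\in\mathcal D$. Then, with signs independent of $D$,
\begin{align}
p^2\alpha_\varphi(D)&=\alpha_{A_p\varphi}(D)\pm\alpha_{B_p\varphi}(D) &&\text{if } p^2\mid K,\label{r1}\\
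p^2\alpha_\varphi(D)&=\alpha_{A_p\varphi}(D) &&\text{if } p^2\nmid K\text{ and $D$ is inert at $p$},\label{r2}\\
p^2\alpha_\varphi(p^2D)&=\alpha_{A_p\varphi}(p^2D)\pm\alpha_\varphi(D) &&\text{if } p^2\nmid K\text{ and }p\ge5.\label{r3}
\end{align}
\end{lemma}

\begin{proof}
Write $K=pK'$ and
\[
P(\lambda)=\nu(D)+\frac{\kappa\lambda(\lambda-1)}2=\frac\kappa8\big((2\lambda-1)^2-D\big).
\]
Lemma \ref{lower}(b) gives
\begin{equation}\label{sum}
\alpha_{A_p\varphi}(D)=p^2\alpha_\varphi(D)+\varepsilon\sum_{\lambda\bmod p}(-1)^{\kappa\lambda}c_\varphi\Big(\frac{K'P(\lambda)}p,\ \frac{K'\kappa(1-2\lambda)}2\Big).
\end{equation}
If $p\mid K'$, the sum is $\alpha_{B_p\varphi}(D)$ by Lemma \ref{lower}(a). This proves \eqref{r1}.

Suppose that $p\nmid K'$. Since $Ks_0$ is $p$-integral, a term of the sum vanishes unless $P(\lambda)\equiv0\pmod p$. If $p$ is odd and $D$ is inert at $p$, there is no such $\lambda$. If $p=2$ and $D\equiv5\pmod 8$, then $\kappa=2$ and $P(\lambda)=\lambda(\lambda-1)+(1-D)/4$ is odd. This proves \eqref{r2}.

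Finally, replace $D$ by $p^2D$ in \eqref{sum}. Only the class of $\lambda=(1-p)/2$ contributes. For this $\lambda$ we have $P(\lambda)=p^2\nu(D)$, so the term is $\pm\alpha_\varphi(D)$. This proves \eqref{r3}.
\end{proof}

Let $\mathcal F_k\subset J_\kappa(s_0)$ be the group generated by all the forms with $K=1$ which are obtained from $\varphi_k$ by successive applications of the operators $A_p$ and $B_p$.

\begin{theorem}\label{descent}
For every $k$ there is a form $F_k\in\mathcal F_k$ such that
\[
M^2\,c\phi_k(n)=\alpha_{F_k}(D_k(n))
\]
whenever $D_k(n)$ is inert at all the primes dividing $M$.
\end{theorem}

\begin{proof}
Let $\varphi\in J_{K\kappa}(Ks_0)$ be obtained from $\varphi_k$ by the operators $A_p$ and $B_p$. By \eqref{r1}, \eqref{r2} and induction on $K$, there is an $F\in\mathcal F_k$ with $K^2\alpha_\varphi(D)=\alpha_F(D)$ for all $D\in\mathcal D$ inert at the primes dividing $M$. Now take $K=M$ and use \eqref{alpha}.
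\end{proof}

When $\ell\mid k$ we cannot ask for inertness at $\ell$, and we use the following variant.

\begin{lemma}\label{transfer}
Let $\ell\ge5$ be a prime and $a,e\ge0$. Let $\mathcal D_a$ be the set of $D\in\mathcal D$ with $v(D)\ge a$ which are inert at every prime $p\ne\ell$ dividing $M$. If $\ell^e\mid\alpha_F(D)$ for all $F\in\mathcal F_k$ and $D\in\mathcal D_a$, then $\ell^e\mid M^2\alpha_{\varphi_k}(D)$ for all $D\in\mathcal D_a$. The same holds with $\alpha(D)$ replaced throughout by $\alpha(\ell^2D)-\alpha(D)$.
\end{lemma}

\begin{proof}
For $\varphi$ as in the last proof, we show by induction on $K$ that $\ell^e$ divides $K^2\alpha_\varphi$ on $\mathcal D_a$. The case $K=1$ is the hypothesis. If $K\ne1,\ell$, then \eqref{r1} or \eqref{r2} applies for some $p\mid K$. If $K=\ell$, then \eqref{r3} gives
\[
\alpha_\varphi(D)\equiv\pm\ell^2\alpha_\varphi(\ell^2D)\pmod{\ell^e}.
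\]
Since $\ell^2\mathcal D_a\subset\mathcal D_a$, we may iterate this congruence, and we find that $\ell^e\mid\alpha_\varphi(D)$. The differences $\alpha(\ell^2D)-\alpha(D)$ also satisfy \eqref{r1}--\eqref{r3}, so the same proof applies to them.
\end{proof}

\section{A criterion for congruence families}

This section is independent of the previous ones. Its setting is the theory of the canonical subgroup and of the operator $U$ on overconvergent forms, due to Lubin, Dwork and Katz \cite{Katz}. The relevance of that theory to \eqref{RWA} is explained by F. Calegari \cite[Sections 4.6--4.7]{Calegari}, and H. Li \cite{Li} has recently given another $\ell$-adic proof of \eqref{RWA} for $\ell=5$. What we add is an induction which turns the basic estimate for $U$ into exact exponents, and which depends only on spaces of small weight.

Let $24\mid N$, and let $\ell$ be a prime not dividing the order of $\SL_2(\Z/N\Z)$. Let $\rho$ be a representation of $\SL_2(\Z/N\Z)$ by matrices over $\Z[\e(1/N),1/N]$, and let $w\in\frac12\Z$ with $w\le\ell+1$. We consider a vector $f$ of holomorphic functions on the upper half-plane, with expansions in $\Z((q^{1/N}))$, such that
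\[
(f/\eta^{2w})(\gamma\tau)=\rho(\gamma)\,(f/\eta^{2w})(\tau)\qquad(\gamma\in\SL_2(\Z)).
\]
We write $v(f)$ for the least valuation of a coefficient of $f$. For $f=\sum_{x\in\frac1N\Z}c(x)q^x$, let
\[
Uf=\sum_{x\in\frac1N\Z}c(\ell x)q^x=\frac1\ell\sum_{j=0}^{\ell-1}f(\tau_j),\qquad\tau_j=\frac{\tau+Nj}\ell .
\]

Let $\delta=\mathrm{diag}(1,\ell)$ and $\rho_a(\gamma)=\rho(\delta^a\gamma\delta^{-a})$. Put $w_a=w$ for even $a$ and $w_a=\ell w$ for odd $a$. For $W\in w_a+(\ell-1)\Z$, let $S_a(W)$ be the space of holomorphic vectors $g$, involving only positive powers of $q$, such that $g/\eta^{2w_a}$ transforms under $\SL_2(\Z)$ with weight $W-w_a$ and representation $\rho_a$. These are cusp forms of weight $W$. We call $a$
\begin{itemize}
\item \emph{good} if $S_a(W)=0$ for all $W\le\ell+1$;
\item \emph{very good} if $S_a(W)=0$ for all $W\le\ell+2$.
\end{itemize}

\begin{theorem}\label{crit}
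Suppose that $U^{b+1}f$ involves no negative powers of $q$, where $b\ge0$. Let $I$ be a set of integers greater than $b$ such that each $i\in I$ is either very good, or good with $i-1\notin I$. Let $e_a$ be the number of $i\in I$ with $i\le a$.
\begin{enumerate}
\item[(a)] If $f$ has no constant term, then $U^af\equiv0\pmod{\ell^{e_a}}$ for all $a\ge0$.
\item[(b)] If $N=24$, then $U^a(U^2f-f)\equiv0\pmod{\ell^{e_a}}$ for all $a\ge0$.
\end{enumerate}
\end{theorem}

We need three lemmas. Write $f_a=U^af$ and
\[
G_a=\frac{f_a}{\eta^{2w}(\tau)}\quad(a\text{ even}),\qquad G_a=\frac{f_a}{\eta^{2w}(\ell\tau)}\quad(a\text{ odd}).
\]

\begin{lemma}\label{level}
The components of $G_a$ are modular functions without poles in the upper half-plane, and $G_a(\gamma\tau)=\rho_a(\gamma)G_a(\tau)$ for $\gamma\in\Gamma_0(\ell)$.
\end{lemma}

\begin{proof}
We have $G_{a+1}=UH$, where $H=G_a$ for odd $a$ and $H=G_a\cdot(\eta(\tau)/\eta(\ell^2\tau))^{2w}$ for even $a$. By induction, $H$ transforms by $\rho_a$ under $\Gamma_0(\ell^2)$. Let $Y_j=\left(\begin{smallmatrix}1&Nj\\0&\ell\end{smallmatrix}\right)$. For $\gamma\in\Gamma_0(\ell)$ there is a permutation $j\mapsto j'$ with $Y_j\gamma=\gamma_jY_{j'}$ and $\gamma_j\in\Gamma_0(\ell^2)$. Since $\gamma_j\equiv\delta\gamma\delta^{-1}\pmod N$, the lemma follows.
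\end{proof}

Fix a field isomorphism $\mathbf C\cong\mathbf C_\ell$, so that $v$ is defined on $\mathbf C$, and let $R\subset\mathbf C_\ell$ be the ring of Witt vectors of $\overline{\mathbf F}_\ell$. Each $\tau$ determines a pair $(E,C)=(\mathbf C/(\Z+\Z\tau),\langle1/\ell\rangle)$. We call $\tau$ \emph{supersingular} if $E$ has supersingular reduction. We use two known facts.

\begin{enumerate}
\item[(F1)] (Deligne and Rapoport \cite[V.1, VI.6]{DR}.) The modular curve of $\Gamma(N)\cap\Gamma_0(\ell)$ has a model over $R$ whose special fiber consists of two copies of $X(N)_{\overline{\mathbf F}_\ell}$ crossing at the supersingular points. The completed local ring at each crossing is $R[[X,Y]]/(XY-\ell)$. We let $Y=0$ be the copy $X_\infty$ which contains the cusp $\infty$. By the $q$-expansion principle, the order of a function along $X_\infty$ is the least valuation of its Fourier coefficients.
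\item[(F2)] (Katz and Lubin \cite[Theorem 3.10.7]{Katz}; see \cite[Theorem 3.3, Lemma 4.2]{Buzzard}.) For supersingular $\tau$, the number $t(\tau)=v(X(\tau))\in(0,1)$ depends only on $(E,C)$. If it is less than $\ell/(\ell+1)$, then for each subgroup $C'\ne C$ of order $\ell$, the pair $(E/C',E[\ell]/C')$ has parameter $t(\tau)/\ell$. That is, $t(\tau_j)=t(\tau)/\ell$ for all $j$.
\end{enumerate}

The modular unit $\eta^{24}(\tau)/\eta^{24}(\ell\tau)$ has order $0$ along $X_\infty$. By the Fricke involution, it has order $12$ along the other component. It is therefore $X^{12}$ times a unit of the local ring, and
\begin{equation}\label{eta}
v\big(\eta(\tau)/\eta(\ell\tau)\big)=t(\tau)/2\qquad\text{for supersingular }\tau .
\end{equation}

At each crossing, each component of $G_a$ is a Laurent series $\sum_{n\in\Z}u_nX^n$ with bounded coefficients $u_n\in R[1/\ell]$, convergent for $0<v(X)<1$. For $0\le t<1$ define
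\[
\psi_a(t)=\min\big(v(u_n)+nt\big)-\frac{w_at}{\ell-1},
\]
where the minimum is over all $n$, all components and all crossings. We allow $\psi_a=\infty$ if $f_a=0$. The function $\psi_a$ is concave, and $\psi_a(0)=v(f_a)$ by (F1). For rational $t\in(0,1)$, the number $\min_n(v(u_n)+nt)$ is the least valuation of the series on the circle $v(X)=t$. Hence by \eqref{eta}, for either parity of $a$,
\begin{equation}\label{psi}
\psi_a(t)=\min_{t(\tau)=t}v\Big(\frac{f_a(\tau)}{\eta^{2w}(\tau)}\Big)-\frac{wt}{\ell-1}.
\end{equation}
Let $t_0=\ell/(\ell+1)$.

\begin{lemma}\label{U}
We have $\psi_{a+1}(t_0)\ge\psi_a(t_0/\ell)-1$.
\end{lemma}

\begin{proof}
Let $t(\tau)=t<t_0$. By (F2) and \eqref{eta}, we have $t(\tau_j)=t/\ell$ and $v(\eta(\tau_j)/\eta(\tau))=t/(2\ell)$. Since
\[
\frac{f_{a+1}(\tau)}{\eta^{2w}(\tau)}=\frac1\ell\sum_{j=0}^{\ell-1}\frac{f_a(\tau_j)}{\eta^{2w}(\tau_j)}\Big(\frac{\eta(\tau_j)}{\eta(\tau)}\Big)^{2w},
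\]
it follows from \eqref{psi} that
\[
\psi_{a+1}(t)\ge-1+\psi_a(t/\ell)+\frac{wt}{\ell(\ell-1)}+\frac{wt}\ell-\frac{wt}{\ell-1}=\psi_a(t/\ell)-1 .
\]
We now let $t$ tend to $t_0$.
\end{proof}

\begin{lemma}\label{slope}
Let $L\ge\ell+1$ be an integer such that $S_a(W)=0$ for all $W\le L$. If $f_a\ne0$ involves only positive powers of $q$, then
\[
\psi_a(t_0)\le v(f_a)-\Big(L+\frac12\Big)\frac\ell{\ell^2-1}.
\]
\end{lemma}

\begin{proof}
Let $\overline G\ne0$ be the restriction of $\ell^{-v(f_a)}G_a$ to $X_\infty$. It is a vector of rational functions on $X(N)_{\overline{\mathbf F}_\ell}$, regular away from the cusps and the supersingular points. By Lemma \ref{level}, it transforms by $\rho_a$. Let $-i$ be the least order of one of its components at a supersingular point, and put $w'=w_a+i(\ell-1)$. The corresponding coefficient $u_{-i}$ has valuation $v(f_a)$, so
\[
\psi_a(t_0)\le v(f_a)-\frac{w't_0}{\ell-1}.
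\]
As $w'\in\frac12\Z$, it suffices to show that $w'>L$.

Suppose that $w'\le L$. Let $W=w_a+h(\ell-1)$, with $h\ge i$, be the largest weight of this form not exceeding $L$. Then $W>2$. The Eisenstein series $E_{\ell-1}\equiv1\pmod\ell$ lifts the Hasse invariant. Hence the modular function $\Lambda=E_{\ell-1}/\eta^{2(\ell-1)}$, whose level divides $12$, reduces to a function vanishing at every supersingular point. Therefore $\overline G\,\overline\Lambda{}^h$ has poles only at the cusps. (The zeros of $\overline\Lambda$ are simple and there are no others, so this is true even if $h<0$.)

Since $\eta(\ell\tau)\equiv\eta^\ell(\tau)\pmod\ell$, the $q$-expansion of $\overline G\,\overline\Lambda{}^h$ is the reduction of $\ell^{-v(f_a)}f_a/\eta^{2W}$. Its pole at $\infty$ thus has order at most $NW/12-1$ in $q^{1/N}$. By the transformation law, the same is true at every cusp.

Let $Z$ be the sum of the cusps of $X(N)$. A canonical divisor has degree $(N/6-1)\deg Z$. Since $W>2$, the divisor $(NW/12-1)Z$ has larger degree, so its first cohomology vanishes and all its sections lift to $R$. We lift $\overline G\,\overline\Lambda{}^h$ and average over $\SL_2(\Z/N\Z)$, whose order is prime to $\ell$. This gives a lift which transforms by the product of $\rho_a$ and the character of $\Lambda^h$. Multiplying it by $\eta^{2W}$, we obtain a non-zero element of $S_a(W)$. This is a contradiction.
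\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
(a) Let $x_a=2\ell/(\ell-1)$ if $a\in I$, and $x_a=(\ell+1)/(\ell-1)$ otherwise. We prove by induction that
\begin{equation}\label{ind}
v(f_a)\ge e_a\qquad\text{and}\qquad\psi_a(t_0)\ge e_a-x_a .
\end{equation}
The components of $G_0$ are functions on $X(N)$ with integral $q$-expansions, so they take integral values at supersingular points. Hence $\psi_0(t_0)\ge-w\ell/(\ell^2-1)\ge-x_0$, and \eqref{ind} holds for $a=0$.

Assume \eqref{ind}. By concavity, $\psi_a(t_0/\ell)\ge e_a-x_a/\ell$. Lemma \ref{U} then gives
\begin{equation}\label{step}
\psi_{a+1}(t_0)\ge e_a-1-\frac{x_a}\ell\ge e_a-\frac{\ell+1}{\ell-1}=e_{a+1}-x_{a+1}.
\end{equation}
Also $v(f_{a+1})$ is infinite or an integer which is at least $e_a$. It remains to exclude $v(f_{a+1})=e_a$ when $a+1\in I$. In that case $f_{a+1}$ involves only positive powers of $q$, and Lemma \ref{slope} and \eqref{step} give
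\[
L+\frac12\le\frac{\ell^2-1}\ell\Big(1+\frac{x_a}\ell\Big).
\]
If $a+1$ is very good, we may take $L=\ell+2$, while the right side is at most $\ell+2+1/\ell$. If $a+1$ is good and $a\notin I$, we may take $L=\ell+1$, while the right side equals $\ell+1+(\ell+1)/\ell^2$. Both are impossible for $\ell\ge5$.

(b) For $I=\emptyset$, the proof of \eqref{ind} does not use the hypothesis on the constant term. Thus $\psi_0(t_0)$ and $\psi_2(t_0)$ are at least $-(\ell+1)/(\ell-1)$. Since $\ell^2\equiv1\pmod{24}$, we have $\rho_2=\rho$. Hence $U^2f-f$ satisfies the case $a=0$ of Lemma \ref{level} and of \eqref{ind}. It has no constant term, and $U^{b+1}(U^2f-f)$ has no negative powers of $q$. The induction used nothing else about $f$, so it applies to $U^2f-f$.
\end{proof}

\section{Congruence families for $c\phi_k(n)$}

Let $F\in J_\kappa(s_0)$. By \eqref{shift}, we may write $F=f\vartheta$ if $\kappa=1$. If $\kappa=2$, we may write
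\[
F=f^{(0)}\theta_0+f^{(1)}\theta_1,\qquad\theta_j=\sum_{r\equiv j\ (\mathrm{mod}\ 2)}q^{r^2/4}\zeta^r,
\]
and we put $f=(f^{(0)},f^{(1)})$. In both cases,
\begin{equation}\label{coef}
\alpha_F(D)\text{ is the coefficient of }q^{-\kappa D/8}\text{ in a component of }f .
\end{equation}

The vector $f$ satisfies the hypotheses of Section 4 with $w=-1/2$, $N=24$ and any prime $\ell\ge5$. Indeed, if $\kappa=1$, then $\eta f=F/\varphi_1$ transforms by a character. If $\kappa=2$, then $\rho$ is $\chi_{s_0}$ times the dual of the representation of level $24$ attached to $(\theta_0/\eta,\theta_1/\eta)$. In the latter, $T$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ act by
\[
\begin{pmatrix}\e(-1/24)&0\\0&\e(5/24)\end{pmatrix}\qquad\text{and}\qquad\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
In particular $\rho$, and hence every $\rho_a$, is irreducible.

Modulo $1$, the exponents of $q$ in $f$ are $s_0-1/8$ if $\kappa=1$, and $s_0$, $s_0-1/4$ if $\kappa=2$. For even $a$, the elements of $S_a(W)$ have the same exponents modulo $1$. For odd $a$ these are multiplied by $\ell$, since $\rho_a(T)=\rho(T)^\ell$. Let $x$, or $x'$ and $x''$, be the representatives in $(0,1]$ of the exponents of $S_a(W)$, and put
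\[
\mu=12x\quad(\kappa=1),\qquad\mu=6(x'+x'')-1\quad(\kappa=2).
\]

\begin{lemma}\label{vanish}
We have $S_a(W)=0$ if $W<\mu$. When $\kappa=1$, the same is true if $W=\mu+2$.
\end{lemma}

\begin{proof}
Let $0\ne g\in S_a(W)$. If $\kappa=1$, then $g/\eta^{24x}$ is a holomorphic form of weight $W-\mu$ on $\SL_2(\Z)$ which is fixed by $T$. Its weight can be neither negative nor $2$.

If $\kappa=2$, we use the Wronskian, as in \cite{Mason}. Both components of $g$ are non-zero because $\rho_a$ is irreducible, and their exponents differ modulo $1$. Their Wronskian is therefore a non-zero form of weight $2W+2$ on $\SL_2(\Z)$, with a multiplier, vanishing to order at least $x'+x''$. The valence formula gives $12(x'+x'')\le2W+2$.
\end{proof}

Multiplication by $E_{\ell-1}$ embeds $S_a(W)$ in $S_a(W+\ell-1)$. Hence only one weight has to be tested in each case:
\begin{itemize}
\item An even $a$ is very good if $S_a(\ell-3/2)=0$.
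\item For $\ell=5$, an odd $a$ is very good if $S_a(11/2)=0$.
\item For $\ell=7$, an odd $a$ is good if $S_a(5/2)=0$.
\item For $\ell\ge11$, an odd $a$ is very good if $S_a((\ell-2)/2)=0$.
\end{itemize}
We apply Lemma \ref{vanish} to the six values of $s_0$ in \eqref{s0}.

\subsection{Case $\gcd(k,12)=1$}
For even $a$ we have $x=23/24$ and $\mu=23/2$, so $a$ is very good for $\ell=5,7,11$. For odd $a$ and $\ell=5,7,11$ we have $\mu=19/2,\,17/2,\,13/2$. Thus $a$ is very good for $\ell=5,11$ and good for $\ell=7$.

\subsection{Case $\gcd(k,12)=2$}
Let $\ell=5$. For even $a$ the exponents are $1/6,\,11/12$, and $\mu=11/2$. For odd $a$ they are $5/6,\,7/12$, and $\mu=15/2$. Thus every $a$ is very good.

\subsection{Case $\gcd(k,12)=3$}
For even $a$ we have $x=5/8$ and $\mu=15/2$. Thus $a$ is very good for $\ell=5,7$, and also for $\ell=11$ because $19/2=\mu+2$. For odd $a$ and $\ell=7,11,19$ we have $x=3/8,\,7/8,\,7/8$ and $\mu=9/2,\,21/2,\,21/2$. Thus $a$ is good for $\ell=7$ and very good for $\ell=11,19$.

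\subsection{Case $\gcd(k,12)=4$}
For even $a$ the exponents are $2/3,\,5/12$, and $\mu=11/2$, so $a$ is very good for $\ell=5$. For odd $a$ and $\ell=7$ they are $2/3,\,11/12$, and $\mu=17/2$, so $a$ is good.

\subsection{Case $\gcd(k,12)=6$}
For odd $a$ and $\ell=7,11$ the exponents are $1/2,\,3/4$, and $\mu=13/2$. Thus $a$ is good.

\subsection{Case $\gcd(k,12)=12$}
If $a$ is even or $\ell\equiv1\pmod4$, the exponents are $1,\,3/4$, and $\mu=19/2$. Otherwise they are $1,\,1/4$, and $\mu=13/2$. Thus every $a$ is very good for $\ell=5$, and every odd $a$ is good for $\ell=7,11,13,17$.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F\in\mathcal F_k$, and let $f$ be as above. If $q^x$ occurs in $f$, then $2\kappa x$ is a discriminant of $F$. By Lemma \ref{lower} and \eqref{disc}, there is a positive integer $y$ with
\[
-24\kappa y^2x\in\mathcal N_k .
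\]
Hence $v(x)\le b$ when $x<0$, and $U^{b+1}f$ involves no negative powers of $q$. Moreover, $f$ has no constant term if $0\notin\mathcal N_k$. The same is true if $12\nmid k$, since the exponents of $f$ are then not integers.

For the primes in the first row of the table, every integer is very good, and we let $I$ consist of all integers greater than $b$. For the primes in the second row, all integers of one parity are good, and we let $I$ consist of those greater than $b$. In both cases $e_a\ge e$.

Let $D\in\mathcal D_a$. By Theorem \ref{crit} and \eqref{coef}, $\ell^e$ divides $\alpha_F(\ell^2D)-\alpha_F(D)$, and under the hypothesis of (a) it divides $\alpha_F(D)$. The theorem now follows from Lemma \ref{transfer} and \eqref{alpha}, since
\[
D_k\Big(\ell^2n-\frac{k(\ell^2-1)}{24}\Big)=\ell^2D_k(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The positive members of $\mathcal N_3$, $\mathcal N_{12}$ and $\mathcal N_{13}$ form the sets $\{9\}$, $\{12,144\}$ and $\{25,169\}$, and $0\notin\mathcal N_{12}$. Hence $b=0$ in all the cases stated. We have
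\[
D_3(n)=\frac{1-8n}3,\qquad D_{12}(n)=\frac{1-2n}3,\qquad D_{13}(13n)=\frac{1-24n}3,
\]
and the inertness conditions give the residue classes in (a), (b) and (c). The exponents equal to $a$ come from Theorem \ref{main}. For the others we repeat its proof with a specific set $I$. For $k=3$ and $\ell=7$ we take $I=\{1,2,4,6,\ldots\}$, so that $e_a=\lfloor a/2\rfloor+1$. In the remaining cases we take the odd positive integers, so that $e_a=\lceil a/2\rceil$.
\end{proof}

\begin{rem}
For $k=1$ and $\ell=7$, the choice $I=\{1,2,4,6,\ldots\}$ gives Watson's exponent in \eqref{RWA}. The method does not give Ramanujan's original exponent $a$, which is false, because $\eta^{17}$ is a non-zero element of $S_1(17/2)$ and $17/2\le\ell+2$.
\end{rem}

\begin{rem}
For $k=3$, Theorem \ref{descent} can be made explicit. Here $F_3=f\vartheta$, and $\eta^9f$ is a holomorphic form of weight $4$ and level one. Since $c\phi_3(5)=486$, we find that $f=E_4/\eta^9$. In other words, $9\,c\phi_3(9n+5)$ is the coefficient of $q^{3n+2}$ in
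\[
E_4(\tau)\prod_{j=1}^\infty(1-q^j)^{-9}=1+249q+4374q^2+\cdots .
\]
\end{rem}

\begin{rem}
We have not shown that the table in Theorem \ref{main} contains every prime which admits a family, nor that the exponents are optimal. When $0\in\mathcal N_k$, which happens for instance if $24\mid k$, the vector $f$ may have a constant term. This term is fixed by $U$, and it is the reason why only part (b) is asserted for such $k$.
\end{rem}

\end{document}
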